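\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OE}{\mathcal{O}_{\mathcal{E}}}
\newcommand{\Ed}{\mathcal{E}^\dagger}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Drig}{\mathbf{D}^\dagger_{\mathrm{rig}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\p}{\mathfrak{p}}
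\newcommand{\fX}{\mathfrak{X}_\tau}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\RG}{\mathbf{R\Gamma}}

\begin{document}

\title{Generic non-vanishing of $p$-adic heights in positive slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schneider's non-degeneracy conjecture for all but finitely many anticyclotomic twists of an eigenform of positive slope, in the setting of Heegner cycles. The weight is arbitrary, complex multiplication is not required, and each root of the Hecke polynomial is treated on its own. It follows that the universal $p$-adic Gross--Zagier formula of B\"uy\"ukboduk and Neamti equates non-zero quantities in positive slope, and that almost all the $p$-adic $L$-functions in it have a simple central zero. The proof rests on a local transcendence statement: no overconvergent connection can be tangent to a non-\'etale local condition at infinitely many characters of finite order.
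\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an imaginary quadratic field. Let $p$ be an odd prime which splits in $K$ as $\p\p^c$ and does not divide the class number $h_K$. We fix a newform
$$f\in S^{\rm new}_{k+2}(\Gamma_0(N_f))\,,\qquad k\geq 0\,,\quad p^2\nmid N_f\,,$$
and write $V$ for the self-dual twist of its $p$-adic Galois representation. If $p\nmid N_f$, let $\alpha$ be either root of $x^2-a_p(f)x+p^{k+1}$. If $p\mid N_f$, let $\alpha=a_p(f)$.

Fix a ring class character $\tau$ of $K$, and let $K_\ac$ be the anticyclotomic $\Zp$-extension of $K$. We denote by $\fX$ the set of those characters $\tau\xi$ which are ramified at $\p$, where $\xi$ runs through the finite-order characters of $\Gal(K_\ac/K)$. For $\chi\in\fX$, the root $\alpha$ determines a cyclotomic $p$-adic height pairing
$$h_{\alpha,\chi}\,:\,H^1_{\rm f}(K,V\otimes\chi)\times H^1_{\rm f}(K,V\otimes\chi^{-1})\longrightarrow \overline{\QQ}_p\,.$$
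The $p$-adic Gross--Zagier formulae of \cite{BN} compute this pairing on Heegner cycles, but they leave open the possibility that it is zero. Our aim is to rule this out for almost all $\chi$. Let $S$ be the set of places of $K$ dividing $pN_f\,\mathrm{cond}(\tau)\infty$. We consider the following hypotheses.
\begin{itemize}
\item[(\textbf{Slope})] $\ord_p(\alpha)>0$. If $\ord_p(\alpha)=k+1$, then $V_{\vert G_\Qp}$ is indecomposable.
\item[(\textbf{Tor})] For at least one $\chi\in\fX$, the map $H^1(G_{K,S},V\otimes\chi)\to H^1(K_v,V\otimes\chi)$ is injective for $v=\p$ and for $v=\p^c$.
\end{itemize}
The second says that the Selmer groups governed by the Bertolini--Darmon--Prasanna (BDP) $p$-adic $L$-function are torsion. It is a theorem in the setting of Theorem~\ref{thmB}.

\begin{lthm}\label{thmA}
Assume {\rm(\textbf{Slope})} and {\rm(\textbf{Tor})}. Then for all but finitely many $\chi\in\fX$, the space $H^1_{\rm f}(K,V\otimes\chi)$ is one-dimensional and the pairing $h_{\alpha,\chi}$ is non-degenerate.
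\end{lthm}

Let (\textbf{H}) denote the running hypotheses of \cite{BN}: $p>3$, the discriminant of $K$ is odd and different from $-3$, the primes dividing $N_f$ split in $K$, and the big image condition (\textbf{BI}) of op.\ cit.\ holds. We write $z_{f,\chi}\in H^1_{\rm f}(K,V\otimes\chi)$ for the Heegner class.

\begin{lthm}\label{thmB}
Assume {\rm(\textbf{H})}, and suppose that $p\nmid N_f$ and $\ord_p\,a_p(f)>0$.
\begin{itemize}
\item[i)] For each root $\alpha$ and all but finitely many ring class characters $\chi$ of $p$-power conductor,
$$h_{\alpha,\chi}(z_{f,\chi},z_{f,\chi^{-1}})\neq0\,.$$
\item[ii)] Suppose in addition that the pair $(f_\alpha,\tau)$ is covered by the universal Gross--Zagier formula of \cite[\S6.2.2]{BN}. Then both sides of that formula are non-zero, and for all but finitely many $\chi\in\fX$,
$$\ord_{s=\frac k2+1}\,L_p(f_{\alpha/K},\chi,s)=\dim H^1_{\rm f}(K,V\otimes\chi)=1\,.$$
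\end{itemize}
\end{lthm}

The last equality is the rank part of the $p$-adic Beilinson--Bloch--Kato conjecture for these twists.

\begin{remark}\label{remscope}\normalfont
By Hida's theory, the number of eigenforms of slope zero with given level and weight is bounded independently of the weight. Positive slope is therefore the typical case. It includes all $p$-new forms with $k>0$, and among them those with $a_p(f)=p^{k/2}$, which are excluded in \cite{BN}. Theorem~\ref{thmA} also applies to the critical-slope root of a non-CM elliptic curve at a good ordinary prime.

We do not prove anything about the unit root of an ordinary form; see Remark~\ref{remunit}. Nor do we determine the finite set of exceptions, so Schneider's conjecture for a prescribed character remains open. \hfill$\triangle$
\end{remark}

\subsection{An overview}

\subsubsection{A review of earlier work}
The non-degeneracy of $p$-adic heights was conjectured by Schneider \cite{Sch}. Its generic form along the anticyclotomic tower goes back to Perrin-Riou \cite{PR} and Mazur--Rubin \cite{MR}. It is the statement that makes the Iwasawa theoretic Gross--Zagier formulae of \cite{How,BN} non-trivial.

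In the presence of complex multiplication, there are results of Bertrand \cite{Bert}, Rubin \cite[Appendix]{AH} and Burungale--Disegni \cite{BD}. At a good non-ordinary prime, the heights attached to two distinct roots differ by a product of Bloch--Kato logarithms; cf.\ \cite{Kob,BPS} and the recent \cite{AKS}. When these logarithms are non-zero, so is at least one of the two heights. Both are non-zero if the roots are conjugate over the field of coefficients, as for supersingular elliptic curves. In general this comparison does not tell which root is the good one, and it is unavailable when $p\mid N_f$.

We use the theory of $D^{\psi=0}$ and of its canonical connection, due to Cherbonnier--Colmez and Colmez \cite{CC98,Col}. The matrices $M_m$ of \S\ref{secloc} play the role of the logarithm matrices of \cite{Pol,Spr,LLZ}. Proposition~\ref{propgeneric} is in the spirit of Berger's theorem on universal norms \cite{Ber05}, and Proposition~\ref{propconn} is analogous to the hypertranscendence criteria for Mahler equations in \cite{DHR}.

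\subsubsection{A sketch of the proof of Theorem~\ref{thmA}}
\begin{itemize}
\item Global cohomology defines a bilinear form $\Psi$ on local cohomology at $\p$, to first order in the cyclotomic direction. Its coefficients are quotients of Iwasawa functions. If $h_{\alpha,\chi}=0$, then the local condition at $\chi$ is isotropic for $\Psi$ (Proposition~\ref{propglobal}).
\item We construct a sequence of frames of local cohomology in which the local condition at a highly ramified character is almost constant (Proposition~\ref{proplocal}).
\item Comparing the two gives a quadratic form $Q$ which almost vanishes on the local condition. It is non-zero, since otherwise the Sen operator of $V$ would be a scalar (Proposition~\ref{propconn}).
\item If the local monodromy is large, no non-zero quadratic form can behave in this way (Proposition~\ref{propgeneric}). If it is small, we compute the local condition exactly.
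\end{itemize}

\section{Preliminaries}

\subsection{Basic set-up}
Let $E\subset\Cp$ be a finite extension of $\QQ_{p^2}$ over which $V$, $\alpha$ and $\tau$ are defined. We enlarge it when necessary. Let $\cO$ be its ring of integers, $\varpi$ a uniformiser and $\mathbb F$ its residue field. We give the cyclotomic character Hodge--Tate weight $+1$. Thus $V_{\vert G_\Qp}$ is semistable with weights $\frac k2+1$ and $-\frac k2$, and $\det V=E(1)$.

Write $\Gamma=\Gal(\Qp(\mu_{p^\infty})/\Qp)=\Delta\times\gamma^{\Zp}$, where $\chi_\cyc(\gamma)=\exp(p)$. We view $\Gamma$ as the inertia subgroup of $G_\Qp^{\rm ab}$, and let $\mathrm{Fr}\in G_\Qp^{\rm ab}$ be the Frobenius which fixes $\mu_{p^\infty}$. We also fix a compatible system $(\zeta_n)$ of primitive $p^n$-th roots of unity. It is arbitrary until \S\ref{secproof}.

\subsection{Period rings}

\subsubsection{}
Let $\OE$ be the $p$-adic completion of $\cO[[X]][1/X]$, with its usual operators $\vp$, $\psi$, its $\Gamma$-action, and the derivation $\partial=(1+X)\frac{d}{dX}$. Note that $\partial\vp=p\vp\partial$. For small $\rho>0$ and $a=\sum a_lX^l$, we put
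$$v_\rho(a)=\inf_l\,\left(\ord_p(a_l)+l\rho\right)\,\in\,[-\infty,\infty]\,.$$
Let $\cO^\rho$ be the subring on which $\ord_p(a_l)+l\rho\to\infty$ as $l\to-\infty$. For $\rho'\leq\rho$ and $a\in\OE$, one has
\begin{equation}\label{eqval}
v_{\rho/p}(\vp a)=v_\rho(a),\quad v_{\rho'}(a)\geq\tfrac{\rho'}{\rho}\,v_\rho(a),\quad v_\rho(\partial a)\geq v_\rho(a)-\rho,\quad v_\rho(\psi a)\geq v_{\rho/p}(a)-\rho\,.
\end{equation}
The overconvergent elements form the field $\Ed=\bigcup_\rho\cO^\rho[1/p]$, which lies in the Robba ring $\cR$. If $a\in\Ed$ is non-zero, then $\ord_p\,a(\zeta_n-1)$ has a finite limit as $n\to\infty$. We put $t=\log(1+X)$.

\subsubsection{}
Let $\At=W(\Cp^\flat)$ and $\At_\cO=\At\otimes_{\Zp}\cO$. We embed $\OE$ in $\At_\cO$ by $X\mapsto[(\zeta_n)_n]-1$, and normalise the valuation $v^\flat$ of $\Cp^\flat$ by $v^\flat(\overline X)=1$. The formula $v_\rho(\sum p^i[x_i])=\inf_i(i+\rho\,v^\flat(x_i))$ extends $v_\rho$ to $\At$, and we give $\At_\cO$ the tensor product valuation. The first two properties in \eqref{eqval} remain true.

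The sets $p^J\At+[\overline X]^JW(\cO_{\Cp^\flat})$ form a basis of neighbourhoods of $0$ for the weak topology. They are stable under $\vp$ and closed under multiplication. Convergence for $v_\rho$ implies weak convergence.

Let $\theta$ be Fontaine's map and $\theta_n=\theta\circ\vp^{-n}$, extended $\cO$-linearly. It is defined on elements with $v_\rho>-\infty$ as soon as $\rho>\rho_n:=\ord_p(\zeta_n-1)$. It sends $a\in\cO^\rho$ to $a(\zeta_n-1)$, and $\ord_p\theta_n([x])=\rho_nv^\flat(x)$.

\subsection{\texorpdfstring{$(\vp,\Gamma)$}{(phi,Gamma)}-modules}\label{secphigamma}

\subsubsection{}
Let $T\subset V$ be a $G_\Qp$-stable lattice, and let $D$ be its \'etale $(\vp,\Gamma)$-module over $\OE$. By \cite{CC98}, it has an overconvergent basis $\be=(e_1,e_2)$. As $\det V=E(1)$, we may arrange that $e_1\wedge e_2$ is fixed by $\vp$. Define $P$ by $\vp(\be)=\be P$, and let $U\in\GL_2(\At_\cO)$ be the matrix of $\be$ in a basis of $T$. Then
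$$\det P=1\,,\qquad \vp(U)=UP\,.$$

The root $\alpha$ determines a triangulation
$$0\longrightarrow\bD^+\longrightarrow\Drig(V)=\cR e_1\oplus\cR e_2\stackrel{\pi}{\longrightarrow}\bD^-=\cR e^-\longrightarrow0\,,$$
where $e^-$ is an eigenvector for $\vp$ and $\Gamma$. Hypothesis (\textbf{Slope}), which we assume from now on, means that this triangulation is non-critical and that $\bD^+$ is not \'etale. In particular, $\Gamma$ acts on $e^-$ by $\chi_\cyc^{-k/2}$. We define $g_1,g_2\in\cR$ by $\pi(e_i)=g_ie^-$.

\subsubsection{}
Put $D^\rho=\cO^\rho e_1\oplus\cO^\rho e_2$, with the valuation $v_\rho$ for which $\be$ is orthonormal. We fix $\rho$ so small that the following hold.
\begin{itemize}
\item $P\in\GL_2(\cO^\rho)$, and $v_\rho(U^{\pm1})>-\infty$.
\item $\Gamma$ acts on $D^\rho$, and $\gamma^{p^m}\to1$ in the operator norm.
\item $g_1$ and $g_2$ converge, and have no common zero, on the annulus $0<\ord_p(X)\leq\rho$.
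\end{itemize}
We also fix an integer $r$ with $\rho_r\leq\rho/2$. In \S\S\ref{secloc}--\ref{secproof}, the integers $m$ and $n$ are always related by
$$n=m+r\,.$$

\subsubsection{}
We say that $V$ has \emph{large monodromy} if the Zariski closure of the image of the inertia group at $p$ contains $\mathrm{SL}(V)$.

\begin{lemma}\label{lemsmall}
Suppose that $V$ does not have large monodromy. Then $E$, $T$ and $\be$ can be chosen so that $g_1$ vanishes to order exactly $k+1$ at $\zeta_r-1$, and one of the following holds:
\begin{itemize}
\item[a)] $P$ is upper triangular, and $\cO^\rho e_1$ is $\Gamma$-stable;
\item[b)] $P$ is antidiagonal, and both $\cO^\rho e_1$ and $\cO^\rho e_2$ are $\Gamma$-stable.
\end{itemize}
\end{lemma}

\begin{proof}
The Zariski closure of inertia is connected because $V$ is semistable, so it is solvable. It is not scalar, since the weights are distinct. After enlarging $E$, inertia therefore stabilises exactly one or two lines. Hence $V_{\vert G_\Qp}$ is reducible, or else it is irreducible and induced from $\QQ_{p^2}$.

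In the first case, $V$ has a subrepresentation of weight $\frac k2+1$. Indeed, a de Rham extension whose subobject has the smaller weight is split. We let $e_1$ span the corresponding submodule. In the second case, we take $T$ to be an induced lattice. Then $D$ is a module over $\ZZ_{p^2}\otimes\cO=\cO\times\cO$, and the two idempotents are fixed by $\Gamma$ and exchanged by $\vp$. We let $e_1$ and $e_2$ span their images, numbered so that $\cR e_1$ has Sen weight $\frac k2+1$ at the point $\zeta_r-1$.

In either case $\cR e_1\neq\bD^+$, since $\cR e_1$ is \'etale or is not $\vp$-stable. So $g_1\neq0$. Let $j$ be its order of vanishing at $\zeta_r-1$. Near this point, $\pi$ identifies $\cR e_1$ with $t^j\cR e^-$, compatibly with the Lie algebra of $\Gamma$. Comparing Sen weights gives $\frac k2+1=j-\frac k2$.
\end{proof}

\section{Selmer complexes and height pairings}

\subsection{The height pairing}\label{secheight}
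Let $\chi\in\fX$, and let $E_\chi$ be the extension of $E$ generated by its values. For finite $v\nmid p$, the complex $\RG(K_v,V\otimes\chi)$ is acyclic, by local--global compatibility for $f$. For $v\mid p$, the groups $H^0$ and $H^2$ of $\bD^\pm\otimes\chi$ vanish, because $\chi$ is ramified and of finite order. Hence $H^1(K_v,V\otimes\chi)$ has dimension two, and it contains the line
$$H^1(K_v,\bD^+\otimes\chi)=H^1_{\rm f}(K_v,V\otimes\chi)\,.$$
The Selmer complex defined by $\bD^+$ at $\p$ and $\p^c$ thus has $H^1$ equal to $H^1_{\rm f}(K,V\otimes\chi)$.

Let $\eps^2=0$, and put $\lambda=-\frac1p\log\chi_\cyc$ and $\chi_\pm=\chi\cdot(1\pm\eps\lambda)$. The module
$$L_\chi^\pm:=H^1(K_\p,\bD^+\otimes\chi_\pm)\subset H^1(K_\p,V\otimes\chi_\pm)$$
is a free direct summand of rank one over $E_\chi[\eps]$. The involution $\eps\mapsto-\eps$ exchanges $L_\chi^+$ and $L_\chi^-$.

The pairing $h_{\alpha,\chi}$ is the Bockstein morphism of the deformation $\chi_+$, followed by the perfect duality between Selmer complexes, up to a non-zero constant; cf.\ \cite{Nek,Ben} and \cite[\S3.4]{BN}. We use only the following consequence of this definition. \emph{A class in the left kernel of $h_{\alpha,\chi}$ lifts to a class in $H^1(G_{K,S},V\otimes\chi_+)$ whose restrictions at $v=\p,\p^c$ lie in $H^1(K_v,\bD^+\otimes\chi_+)$.}

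\subsection{A bilinear form on local cohomology}

\subsubsection{}
Let $\Lambda=\cO[[\Gal(K_\ac/K)]]$, and let $\kappa:G_K\to\Lambda^\times$ be the product of $\tau$ and the tautological character. Put $\kappa_\pm=\kappa\cdot(1\pm\eps\lambda)$. Since $p\nmid h_K$, the prime $\p$ is totally ramified in $K_\ac$. Restricting to $G_{K_\p}=G_\Qp$, we can therefore write $\Lambda=\cO[[X]]$ in such a way that
\begin{equation}\label{eqkappa}
\kappa_+(\gamma)^{-1}=(1+X)(1+\eps)\,,\qquad \kappa_+(\mathrm{Fr})=u_0(1+X)^b\,,
\end{equation}
for some $u_0\in\cO^\times$ and $b\in\Zp$. The elements of $\fX$ are specialisations $X=\zeta-1$ with $\zeta\in\mu_{p^\infty}$. We write $\chi_n$ for the one with $\zeta=\zeta_n$. The cohomology of $V\otimes\kappa$ or $V\otimes\kappa_\pm$ is computed from any stable lattice by inverting $p$.

\begin{proposition}\label{propglobal}
Assume {\rm(\textbf{Tor})}. There is a non-zero $d\in p\Lambda$ such that the modules $H_\pm:=H^1(K_\p,V\otimes\kappa_\pm)[1/d]$ are free of rank two over $\Lambda[1/d][\eps]$, and a perfect pairing
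$$\Psi\,:\,H_+\times H_-\longrightarrow\Lambda[1/d][\eps]$$
which is alternating modulo $\eps$. For every $\chi\in\fX$ with $d(\chi)\neq0$, the following hold.
\begin{itemize}
\item[i)] $H^1_{\rm f}(K,V\otimes\chi)$ is one-dimensional.
\item[ii)] If $h_{\alpha,\chi}$ is degenerate, then $\Psi(L_\chi^+,L_\chi^-)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\chi$ be as in (\textbf{Tor}). The global Euler characteristic formula gives $\dim H^1-\dim H^2=2$ for the cohomology of $G_{K,S}$ with coefficients in $V\otimes\chi$. Hence $H^2=0$, and both restriction maps are bijective. The complexes attached to $\kappa$ and $\kappa_\pm$ are perfect and commute with base change. After inverting a suitable $d$, we may therefore assume the following. The global complexes, and the local ones at $\p$ and $\p^c$, are free modules of rank two placed in degree one. The maps $\res_\p$ and $\res_{\p^c}$ are isomorphisms. The local complexes at the other places in $S$ are acyclic.

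Complex conjugation takes $\kappa_+$ to $\kappa_-^{-1}$. So for $x\in H^1(G_{K,S},V\otimes\kappa_+)[1/d]$ and $y\in H_-$, we can use the local Tate pairing to define
$$\Psi(\res_\p x,\,y):=\langle\res_\p(x^c),y\rangle_\p\,.$$
This pairing is perfect. Modulo $\eps$, global reciprocity for $x\cup x^c$ reads
$$0=\langle\res_\p x,\res_\p x^c\rangle_\p+\langle\res_{\p^c}x,\res_{\p^c}x^c\rangle_{\p^c}=\langle\res_\p x,\res_\p x^c\rangle_\p+\langle\res_\p x^c,\res_\p x\rangle_\p\,.$$
The Tate pairing is symmetric, because the pairing on $V$ is alternating. It follows that $\Psi$ is alternating modulo $\eps$.

Let $L_\chi=H^1_{\rm f}(K_\p,V\otimes\chi)$. By local duality, $\res_\p$ identifies $H^1_{\rm f}(K,V\otimes\chi)$ with the set of $x\in L_\chi$ that are orthogonal to $L_\chi$ under $\Psi$ modulo $\eps$. This is all of $L_\chi$, which proves (i).

If $h_{\alpha,\chi}$ is degenerate, then a generator of the Selmer group lifts to a class $\widetilde z$ as in \S\ref{secheight}. The class $\res_\p\widetilde z$ generates $L_\chi^+$, since it is non-zero modulo $\eps$. The class $\res_\p(\widetilde z^{\,c})$ lies in $H^1(K_\p,\bD^+\otimes\chi_-^{-1})$. It is orthogonal to $L_\chi^-$, since $\bD^+$ is isotropic. This proves (ii).
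\end{proof}

\begin{remark}\normalfont
Hypothesis (\textbf{Tor}) holds as soon as, for one $\chi\in\fX$, the Selmer group is spanned by a class $z$ that is non-zero at both $\p$ and $\p^c$. Indeed, suppose that a global class $x$ vanishes at one of these primes. Reciprocity for $x\cup z^c$ shows that $x$ satisfies the Bloch--Kato condition at the other. So $x$ is a multiple of $z$, and hence $x=0$. \hfill$\triangle$
\end{remark}

\section{Local conditions at highly ramified characters}\label{secloc}

\subsection{A sequence of frames}
Put $D_1=(1+X)\vp(D)$, so that $D^{\psi=0}=\bigoplus_{\delta\in\Delta}\delta D_1$. Let $\gamma_m=\gamma^{p^m}$, and define $c_m$ by $\chi_\cyc(\gamma_m)=1+p^{m+1}c_m$. Then $c_m\equiv1\pmod{p^{m+1}}$. On any $(\vp,\Gamma)$-module, we consider the operators
$$\iota_m=(1+X)\,\vp^{m+1}\,,\qquad \mathbf t_m=(1+X)^{c_m}\gamma_m\,.$$
They satisfy $\gamma_m\iota_m=\iota_m\mathbf t_m$. We put
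$$D_1^{(m)}:=(1+X)\vp(D^{\rho/p^m})=\bigoplus_{i=0}^{p^m-1}\gamma^i\iota_m(D^\rho)\,.$$
The following lemma is a quantitative form of a standard result; cf.\ \cite[Theorem 3.1.1]{KPX}.

\begin{lemma}\label{lemframes}
There is $m_0\geq r$ such that the following hold for $m\geq m_0$.
\begin{itemize}
\item[i)] Letting $X$ act as $\gamma-1$ makes $D_1^{(m)}$ a free topological $\cO^{\rho/p^m}$-module with basis $\bb_m:=\iota_m(\be)$.
\item[ii)] For this module structure, $\bb_{m+1}=\bb_m\,\vp^m(P_m)$, where $P_m\in\GL_2(\cO^\rho)$ and $v_\rho(P_m-P)\to\infty$.
\item[iii)] In the situation of Lemma~\ref{lemsmall}, $P_m$ is upper triangular in case (a) and antidiagonal in case (b).
\end{itemize}
\end{lemma}

\begin{proof}
As operators on $D^\rho$, we have $\mathbf t_m-1=X(1+\nu_m)$, where the valuation $\eta_m$ of the operator $\nu_m$ tends to infinity. Suppose that $\eta_m>0$. Then $\mathbf t_m-1$ is invertible, and $(\mathbf t_m-1)^l-X^l$ has valuation at least $l\rho+\eta_m$ for every $l\in\ZZ$. The map
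$$\Phi_m\,:\,D^\rho\longrightarrow D^\rho\,,\qquad \textstyle\sum_i a_i(X)e_i\longmapsto\sum_i a_i(\mathbf t_m-1)e_i$$
is therefore well defined, and $\Phi_m-1$ has valuation at least $\eta_m$. In particular, $\Phi_m$ is bijective.

Hence $\iota_m(D^\rho)$ is free over $\vp^m(\cO^\rho)$ with basis $\bb_m$, where $\vp^m(X)$ acts as $\gamma_m-1$. Since $\cO^{\rho/p^m}=\bigoplus_{i<p^m}(1+X)^i\vp^m(\cO^\rho)$, this gives (i).

We have $\bb_{m+1}=\iota_m(\be P)$. So (ii) holds with $P_m$ defined by $\be P_m=\Phi_m^{-1}(\be P)$. Finally, $\Phi_m$ restricts to a bijection of each $\Gamma$-stable summand $\cO^\rho e_i$, which gives (iii).
\end{proof}

These module structures are compatible as $m$ grows. We have $\bb_m=\bb_{m_0}M_m$, where
$$M_m:=\vp^{m_0}(P_{m_0})\,\vp^{m_0+1}(P_{m_0+1})\cdots\vp^{m-1}(P_{m-1})\,.$$
By \eqref{eqval}, there is a constant $C$ such that $v_{\rho/p^m}(\vp^jP_j^{\pm1})\geq-Cp^{j-m}$ for $m_0\leq j<m$. Summing over $j$, we find that
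\begin{equation}\label{eqbounded}
v_{\rho/p^m}(M_m)\,,\quad v_{\rho/p^m}(M_m^{-1})\,,\quad v_{\rho/p^m}(\partial M_m)\qquad\text{are bounded below.}
\end{equation}
In particular, the values of these three matrices at $\zeta_n-1$ are bounded.

\subsection{The local condition}

\subsubsection{}
Let $\Theta_m=1+p^{m+1}\partial$ and $w=\frac k2+\frac\eps p$. For $g$ convergent on $0<\ord_p(X)\leq\rho$, we define
\begin{equation}\label{eqJ}
J_m(g):=(\Theta_m^w\,g)(\zeta_r-1)=\sum_{j\geq0}\binom wj\,p^{(m+1)j}\,(\partial^jg)(\zeta_r-1)\,.
\end{equation}
The series converges, and $J_m(g)\to g(\zeta_r-1)$ as $m\to\infty$. Let us write
$$\begin{pmatrix}J_m(g_2)\\-J_m(g_1)\end{pmatrix}=\ell_m+\eps\ell_m'\,,\qquad \ell=\begin{pmatrix}g_2(\zeta_r-1)\\-g_1(\zeta_r-1)\end{pmatrix}.$$
Then, in $E(\zeta_r)^2$,
\begin{equation}\label{eqlimit}
\ell_m\longrightarrow\ell\neq0\,,\qquad\ell_m'\longrightarrow0\,.
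\end{equation}

\subsubsection{}
A direct computation on $\cR$ shows that $\Theta_m\mathbf t_m=\chi_\cyc(\gamma_m)\,\mathbf t_m\Theta_m$. Moreover, $\gamma_m$ fixes $\zeta_r$, and
$$\zeta_r^{c_m}=\zeta_n^{p^m}\,,\qquad \chi_\cyc(\gamma_m)^{w-\frac k2}=(1+\eps)^{p^m}\,.$$
The functional $ge^-\mapsto J_m(g)$ therefore transforms under $\mathbf t_m$ by $(\zeta_n(1+\eps))^{p^m}$. It follows that
$$\Log_n\Big(\sum_{i<p^m}\gamma^i\iota_m(h_ie^-)\Big):=\sum_{i<p^m}(\zeta_n(1+\eps))^iJ_m(h_i)$$
satisfies $\Log_n\circ\gamma=\zeta_n(1+\eps)\Log_n$. This is a continuous functional on the elements of $(1+X)\vp(\bD^-)$ which converge on $0<\ord_p(X)\leq\rho/p^{m+1}$. If $x\in D_1^{(m)}$ has coordinates $(a_1,a_2)$ in the basis $\bb_m$, then by continuity
\begin{equation}\label{eqLog}
\Log_n(\pi(x))=\sum_{i=1}^2(a_i+\eps\,\partial a_i)(\zeta_n-1)\cdot J_m(g_i)\,.
\end{equation}

\begin{proposition}\label{proplocal}
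There is an isomorphism $\Col:H^1(K_\p,V\otimes\kappa_+)\otimes_\Lambda\Ed\xrightarrow{\sim}\Ed[\eps]^2$ with the following property. For all large $n$, its specialisation at $X=\zeta_n-1$ maps $L_{\chi_n}^+$ onto the span of
$$(M_m+\eps\,\partial M_m)(\zeta_n-1)\cdot(\ell_m+\eps\ell_m')\,.$$
\end{proposition}

\begin{proof}
Let $R=\cO[[Y]]$, and let $u:G_\Qp\to R^\times$ be the unramified character with $u(\mathrm{Fr})=u_0(1+Y)$. Put $\mathbf H^i=H^i_{\rm Iw}(\Qp(\mu_{p^\infty}),T\otimes u)$. By local duality, $\mathbf H^2$ is finitely generated over $\cO$. Fontaine's isomorphism \cite{CC99}, applied modulo each power of $Y$, gives
$$\mathbf H^1=D[[Y]]^{\psi=\bu}\,,$$
where $\bu\in R^\times$ is the eigenvalue of $\vp$ attached to $u$. By \eqref{eqkappa}, the character $\kappa_+$ corresponds to the homomorphism
$$s:R[[\Gamma]]\longrightarrow\Lambda[\eps]\,,\qquad\gamma\mapsto(1+X)(1+\eps)\,,\quad1+Y\mapsto(1+X)^b\,,$$
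whose restriction to $\Delta$ is a character $\omega$. For $\chi\in\fX$, the specialisation of $\mathbf H^1$ along $\chi\circ s$ is $H^1(K_\p,V\otimes\chi_+)$, since $H^0$ and $H^2$ vanish there.

\emph{Step 1: coordinates.} We claim that the coefficients $z_j\in D$ of an element $z=\sum z_jY^j$ of $\mathbf H^1$ are bounded for $v_\rho$. By \eqref{eqval}, there is $C>0$ with $v_\rho(\psi x)\geq v_\rho(x)/p-C$ for $x\in D^\rho$. The operator $\psi$ is surjective on the $\cO$-span of $z_0,\dots,z_j$, and this span is finite modulo $p^J$. Applying a large power of $\psi$ to representatives in $D^\rho$, we see that $z_j$ is congruent modulo $p^J$ to an element with $v_\rho\geq-2C$. Since $J$ is arbitrary, $v_\rho(z_j)\geq-2C$.

Define $\mathrm{pr}:D^{\psi=0}\to D_1$ by $\sum\delta x_\delta\mapsto\sum\omega(\delta)x_\delta$. The coefficients of the series $\mathrm{pr}(1-\bu\vp)z$ are then bounded in $D_1^{(m_0)}$. Its coordinates in the basis $\bb_{m_0}$ are series $\sum_j a_jY^j$, with $a_j$ bounded in $\cO^{\rho/p^{m_0}}$. We send such a series to
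$$\textstyle\sum_j(a_j+\eps\,\partial a_j)\,((1+X)^b-1)^j\in\cO^{\rho/p^{m_0}}[\eps]\,.$$
This defines an $s$-linear map $\Col:\mathbf H^1\to\cO^{\rho/p^{m_0}}[\eps]^2$.

\emph{Step 2: bijectivity.} Choose $a$ so large that $\vp^j(X^ae_i)\to0$ in $D/\varpi$ as $j\to\infty$. Let $\overline x_i\in D_1/\varpi$ be the image of $\iota_{m_0}(X^ae_i)$. Since $\Phi_{m_0}-1$ has positive valuation, the coordinate matrix of $(\overline x_1,\overline x_2)$ lies in $\GL_2(\mathbb F((X)))$. The series
$$\overline z_i=\textstyle\sum_{j\geq0}(\bu\vp)^j\,\overline x_i$$
belongs to $(D/\varpi)[[Y]]^{\psi=\bu}$, and $(1-\bu\vp)\overline z_i=\overline x_i$. The obstruction to lifting it to $\mathbf H^1$ lies in the finite group $\mathbf H^2[\varpi]$. So for some $e$, the element $(\gamma-1)^e\,\overline z_i$ lifts to an element $\mathbf z_i\in\mathbf H^1$.

The determinant of $(\Col\,\mathbf z_1,\Col\,\mathbf z_2)$ is non-zero modulo $(\varpi,\eps)$, so it is a unit of $\Ed[\eps]$. For large $n$, the map
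$$H^1(K_\p,V\otimes\chi_{n,+})\longrightarrow E_{\chi_n}[\eps]^2$$
induced by $\Col$ is thus a surjection between free modules of rank two. It is therefore bijective, and $\mathbf z_1,\mathbf z_2$ specialise to a basis of its source. Consequently they form a basis of $H^1(K_\p,V\otimes\kappa_+)\otimes_\Lambda\Ed$. The required isomorphism is given by $\mathbf z_i\mapsto\Col(\mathbf z_i)$.

\emph{Step 3: the image of $L^+_{\chi_n}$.} Specialise $Y$ to $\zeta_n^b-1$. Represent a class $x\in L^+_{\chi_n}$ by a combination $z$ of $\mathbf z_1,\mathbf z_2$ with coefficients in $E_{\chi_n}[\eps]$. The image of $x$ in $H^1(K_\p,\bD^-\otimes\chi_{n,+})$ is zero. For any $(\vp,\Gamma)$-module $\bD$, the $\Gamma$-coinvariants of $\bD^{\psi=1}$ inject into $H^1(\bD)$; cf.\ \cite[\S2.3]{KPX}. Hence the $\omega$-component of $\pi(z)$ has the form $(\gamma-\zeta_n(1+\eps))z'$, with $\psi z'=\bu z'$.

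Since $\psi$ multiplies the width of an annulus of convergence by $p$, the element $z'$ converges on $0<\ord_p(X)\leq\rho$. We may therefore apply $\Log_n\circ\mathrm{pr}\circ(1-\bu\vp)$, and we obtain
$$\Log_n\big(\pi(\mathrm{pr}(1-\bu\vp)z)\big)=0\,.$$
By \eqref{eqLog}, the specialised coordinate vector of $\mathrm{pr}(1-\bu\vp)z$ in the basis $\bb_m$ is a multiple of $\ell_m+\eps\ell_m'$. Passing from $\bb_m$ to $\bb_{m_0}$ multiplies this vector by $(M_m+\eps\,\partial M_m)(\zeta_n-1)$. This proves one inclusion. Both sides are free of rank one over $E_{\chi_n}[\eps]$, so they are equal.
\end{proof}

\section{Two transcendence properties}

\subsection{The limit connection}
Since $\partial\vp=p\vp\partial$, we have
$$\partial M_m\cdot M_m^{-1}=\sum_{j=m_0}^{m-1}p^jM_j\,\vp^j(\partial P_j\cdot P_j^{-1})\,M_j^{-1}\,.$$
This sequence converges $p$-adically to a matrix $A\in M_2(\OE)$. For a $2\times2$ matrix $B$, we write $B^0$ for its trace-free part.

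\begin{proposition}\label{propconn}
If $V$ has large monodromy, then $A^0\notin M_2(\Ed)$.
\end{proposition}

\begin{proof}
By successive approximation, there are unique matrices $N$ and $(N_m)_{m\geq m_0}$ in $M_2(\OE)$ with
\begin{equation}\label{eqN}
N=\partial P\cdot P^{-1}+p\,P\vp(N)P^{-1}\,,\qquad N_m=\partial P_m\cdot P_m^{-1}+p\,P_m\vp(N_{m+1})P_m^{-1}\,.
\end{equation}
We have $A=p^{m_0}\vp^{m_0}(N_{m_0})$. Since $\det P=1$, the trace of $N$ is zero. Modulo $p^J$, the matrix $N_m$ is a fixed continuous function of $P_m,\dots,P_{m+J}$. Hence $N_m\to N$ in the weak topology.

Suppose that $A^0$ is overconvergent. Then so is $N_{m_0}^0$. Take trace-free parts in \eqref{eqN} and solve for $\vp(N^0_{m+1})$. By \eqref{eqval}, we obtain a constant $C$ such that
$$v_{\rho'}(N_{m+1}^0)=v_{\rho'/p}(\vp N_{m+1}^0)\geq\min\{v_{\rho'/p}(N_m^0),0\}-C$$
for all $m\geq m_0$ and $\rho'\leq\rho$. After finitely many steps, we thus have $v_\rho(N_m^0)>-\infty$. From then on,
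$$v_\rho(N^0_{m+1})\geq\min\{v_\rho(N_m^0)/p,\,0\}-C\,.$$
So $v_\rho(N_m^0)$ is bounded below, and the weak limit $N$ is overconvergent.

Define a connection on $D$ by $\partial_D(\be x)=\be(\partial x-Nx)$. The first equation in \eqref{eqN} says that $\partial_D\vp=p\vp\partial_D$, and $\partial_D$ is the only connection with this property. By uniqueness, $\partial_D\sigma=\chi_\cyc(\sigma)\sigma\partial_D$ for all $\sigma\in\Gamma$. As $N$ is overconvergent, $\partial_D$ acts on $\Drig(V)$.

Let $\nabla$ denote the action of the Lie algebra of $\Gamma$ on $\Drig(V)$, normalised so that $\nabla=t\partial$ on $\cR$. Then $\nabla-t\partial_D$ is $\cR$-linear, and it commutes with $\vp$ and $\Gamma$. It is thus an endomorphism of the absolutely irreducible representation $V_{\vert G_\Qp}$, hence a scalar. But its reduction modulo $t$ is the Sen operator \cite[\S5]{Ber02}, which has the distinct eigenvalues $\frac k2+1$ and $-\frac k2$. This is a contradiction.
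\end{proof}

\subsection{Values at roots of unity}

\begin{defn}
A sequence $(y_m)$ in $\At$ or $\At_\cO$ is \emph{controlled with limit $y$} if $v_\rho(\vp^{-m}y_m)$ is bounded below for large $m$, and $\vp^{-m}(y_m-y)\to0$ in the weak topology.
\end{defn}

The index $m$ may run through any infinite set. Sums and products of controlled sequences are controlled, with the expected limits. The second condition holds whenever $y_m\to y$ $p$-adically.

\begin{lemma}\label{lemvalues}
Let $(y_m)$ be a controlled sequence in $\At$ with limit $y$. Then $\ord_p\theta_n(y_m)$ tends to $\ord_p(y)\in\ZZ\cup\{\infty\}$.
\end{lemma}

\begin{proof}
Write $y=\sum p^i[x_i]$. Fix a large $J$, and put
$$y'=\sum_{i<J}p^i[x_i]\,,\qquad \vp^{-m}(y_m-y')=\sum_ip^i[d_{m,i}]\,.$$
There is $C\geq0$, independent of $J$, such that $i+\rho\,v^\flat(d_{m,i})\geq-C$ for all $i$ once $m$ is large. Since $\rho_r\leq\rho/2$, we have $i+\rho_rv^\flat(d_{m,i})\geq(J-C)/2$ for $i\geq J$. For $i<J$, weak convergence gives $v^\flat(d_{m,i})\to\infty$. Therefore
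$$\liminf_m\,\ord_p\theta_n(y_m-y')\geq(J-C)/2\,.$$
The non-zero terms of $\theta_n(y')$ have valuations $i+\rho_nv^\flat(x_i)$, which tend to $i$. Hence $\ord_p\theta_n(y')\to\ord_p(y')$. The lemma follows on letting $J$ grow.
\end{proof}

\begin{proposition}\label{propgeneric}
Suppose that $V$ has large monodromy. Let $Q_m$ and $Q\neq0$ be binary quadratic forms over $\OE$, such that $(Q_m)$ is coefficientwise controlled with limit $Q$. Then the value of $Q_m(M_m\ell)$ at $X=\zeta_n-1$ does not tend to $0$ along any subsequence.
\end{proposition}

\begin{proof}
\emph{Step 1: comparison with the period matrix.} Put $S_m=M_m\vp^m(U)^{-1}$. Since $\vp(U)=UP$, we have
$$S_{m+1}=S_m\,\vp^m(R_m)\,,\qquad R_m:=UP_mP^{-1}U^{-1}\,.$$
By Lemma~\ref{lemframes}, $R_m^{\pm1}\to1$. The product $R_m\vp(R_{m+1})\vp^2(R_{m+2})\cdots$ therefore converges weakly to an invertible matrix, which tends to $1$ as $m\to\infty$. Together with \eqref{eqbounded}, this shows that $(S_m)$ is controlled, with a limit $S_\infty\in\GL_2(\At_\cO)$.

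Let $W$ be the space of quadratic forms on $V$. The forms $q_m:=Q_m\circ S_m$ lie in $W\otimes_{\Zp}\At$, and they are controlled with limit $q:=Q\circ S_\infty$. The value that we must estimate is
$$\theta_n(q_m)(\mathbf v)\,,\qquad\text{where}\quad\mathbf v:=\theta_r(U)\,\ell\in V\otimes_E\Cp\,.$$
The vector $\mathbf v$ is non-zero and does not depend on $m$.

Let $\Qb$ be the completed maximal unramified extension of $\Qp$, let $\sigma$ be its Frobenius, and put $\breve E=E\Qb$ and $E_0=E\cap\Qb$. The space $W\otimes_\Qp\Qb$ is a direct sum of components indexed by the embeddings $E_0\to\Qb$. The inclusion corresponds to $W\otimes_E\breve E$. Every component of $q$ is non-zero, because $S_\infty$ is invertible and the discrete valuation ring $\OE$ injects into each factor of $\At_\cO$.

\emph{Step 2: the vector $\mathbf v$ lies on no conic over $\breve E$.} Let $I$ be the inertia subgroup of $G_{E(\mu_{p^\infty})}$. It acts trivially on $\breve E$. It fixes $\mathbf v$, which is an $E(\zeta_r)$-linear combination of $\theta_r(e_1)$ and $\theta_r(e_2)$. The kernel of the evaluation map
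$$\mathrm{ev}_{\mathbf v}:W\otimes_E\breve E\longrightarrow\Cp$$
is therefore a proper $I$-stable subspace. The group $I$ contains the commutator subgroup of an open subgroup of inertia, so the Zariski closure of its image contains $\mathrm{SL}(V)$. Hence $\mathrm{ev}_{\mathbf v}$ is injective.

\emph{Step 3: separation of valuations.} The image of $\mathrm{ev}_{\mathbf v}$ is a finite-dimensional $\Qb$-subspace of $\Cp$. Choose an orthogonal basis $\beta_1,\dots,\beta_h$ of it. The numbers $\ord_p(\beta_i)$ are distinct modulo $\ZZ$, because $\Qb$ and $\Cp$ have the same residue field.

Write $\mathrm{ev}_{\mathbf v}=\sum\beta_i\mu_i$, with $\Qp$-linear maps $\mu_i:W\to\Qb$. After rescaling the $\beta_i$, we may assume that the $\mu_i$ are integral on integral forms. By Step~2, they form a basis of the dual of $W\otimes_E\breve E$. Since $\theta_n$ induces $\sigma^{-n}$ on $\Qb$, we have
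\begin{equation}\label{eqsum}
\theta_n(q_m)(\mathbf v)=\sum_i\beta_i\,\theta_n\big((\sigma^n\mu_i)(q_m)\big)\,,
\end{equation}
where $\sigma^n\mu_i$ is extended $\At$-linearly.

Any subsequence has a further subsequence along which $n$ converges to some $\nu\in\widehat\ZZ$. Along it, $\sigma^n\mu_i\to\sigma^\nu\mu_i$ $p$-adically. So $(\sigma^n\mu_i)(q_m)$ is controlled with limit $y_i:=(\sigma^\nu\mu_i)(q)$. The maps $\sigma^\nu\mu_i$ form a basis of the dual of one component of $W\otimes_\Qp\Qb$. By Step~1, some $y_i$ is non-zero.

By Lemma~\ref{lemvalues}, the valuation of the $i$-th term of \eqref{eqsum} tends to $\ord_p(\beta_i)+\ord_p(y_i)$. The finite ones among these limits are pairwise distinct. The valuation of the sum therefore tends to the smallest of them, which is finite.
\end{proof}

\section{Non-vanishing of \texorpdfstring{$p$}{p}-adic heights}\label{secproof}

\subsection{Proof of Theorem~\ref{thmA}}

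\subsubsection{}
The assertion on dimensions is Proposition~\ref{propglobal}(i). Suppose that $h_{\alpha,\chi}$ is degenerate for infinitely many $\chi\in\fX$. The set of such characters is stable under $\Gal(E(\mu_{p^\infty})/E)$, which has finite index in $\Zp^\times$. We can therefore choose the system $(\zeta_n)$ so that $h_{\alpha,\chi_n}$ is degenerate for infinitely many $n$. In what follows, $n$ is large and runs through these integers.

Use $\Col$, and its conjugate under $\eps\mapsto-\eps$, to write $\Psi=\Psi_0+\eps\Psi_1$. Here $\Psi_0$ and $\Psi_1$ are bilinear forms on $(\Ed)^2$, and $\Psi_0$ is alternating and non-zero. After multiplying $\Psi$ by a power of $p$, we may assume that their coefficients lie in $\OE$. For vectors $x$ and $x'$, we have
$$\Psi(x+\eps x',\,x-\eps x')=\eps\big(\Psi_1(x,x)+2\Psi_0(x',x)\big)\,.$$
Define the quadratic form
$$Q_m(x):=\Psi_1(x,x)+2\Psi_0(\partial M_m\cdot M_m^{-1}x,\,x)\,.$$
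Propositions~\ref{propglobal}(ii) and~\ref{proplocal} now give
\begin{equation}\label{eqmain}
Q_m(M_m\ell_m)+2\det(M_m)\,\Psi_0(\ell_m',\ell_m)=0\qquad\text{at }X=\zeta_n-1\,.
\end{equation}

\subsubsection{Large monodromy}
By \eqref{eqbounded}, the sequence $(Q_m)$ is controlled, with $p$-adic limit
$$Q(x)=\Psi_1(x,x)+2\Psi_0(A^0x,x)\,.$$
The map $B\mapsto\Psi_0(Bx,x)$ is a linear isomorphism from trace-free matrices to quadratic forms, and it is defined over $\Ed$. If $Q$ were zero, then $A^0$ would be overconvergent, contrary to Proposition~\ref{propconn}. So $Q\neq0$.

On the other hand, the values of $Q_m$, $M_m$ and $\Psi_0$ at $\zeta_n-1$ are bounded. By \eqref{eqlimit} and \eqref{eqmain}, the value of $Q_m(M_m\ell)$ at $\zeta_n-1$ tends to $0$. This contradicts Proposition~\ref{propgeneric}.

\subsubsection{Small monodromy}
We choose $\be$ as in Lemma~\ref{lemsmall}. Only the terms with $j\geq k+1$ contribute to $J_m(g_1)$ in \eqref{eqJ}. For these,
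$$\binom wj=\frac\eps p\cdot(-1)^{j-\frac k2-1}\,\frac{(\frac k2)!\,(j-\frac k2-1)!}{j!}\,.$$
Since $(\partial^{k+1}g_1)(\zeta_r-1)\neq0$, we get
$$J_m(g_1)=\eps\,\delta_m\,,\qquad\delta_m=p^{(m+1)(k+1)}(\delta+o(1))\,,\quad\delta\neq0\,.$$
Let $\mathbf f_1,\mathbf f_2$ be the standard coordinate vectors. Then $\ell_m=a_m\mathbf f_1$, where $a_m\to g_2(\zeta_r-1)\neq0$, and the second coordinate of $\ell_m'$ is $-\delta_m$.

We may assume that the parity of $m$ is constant. By Lemma~\ref{lemframes}(iii), we then have $M_m\mathbf f_1=b_m\mathbf f$ for a fixed $\mathbf f\in\{\mathbf f_1,\mathbf f_2\}$ and some $b_m\in\OE$. In particular, $\partial M_m\cdot\mathbf f_1$ is also a multiple of $\mathbf f$. Equation \eqref{eqmain} becomes
$$a_mb_m^2\,\Psi_1(\mathbf f,\mathbf f)+2\,\delta_m\det(M_m)\,\Psi_0(\mathbf f_1,\mathbf f_2)=0\qquad\text{at }X=\zeta_n-1\,.$$
By \eqref{eqbounded}, the values of $b_m$ and $\det(M_m)$ have valuations bounded above and below. The same holds for $a_m$, and for the non-zero element $\Psi_0(\mathbf f_1,\mathbf f_2)$ of $\Ed$. Hence the values of $\Psi_1(\mathbf f,\mathbf f)$ at $\zeta_n-1$ are non-zero and tend to $0$. No element of $\Ed$ has this property. This contradiction completes the proof of Theorem~\ref{thmA}. \qed

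\begin{remark}\label{remunit}\normalfont
If $\alpha$ is the unit root of an ordinary form, then $g_1=0$, and \eqref{eqmain} asks only for the vanishing of $\Psi_1(\mathbf f,\mathbf f)$. The local theory does not prevent this function from being identically zero. This is why slope zero is beyond our method. \hfill$\triangle$
\end{remark}

\subsection{Proof of Theorem~\ref{thmB}}

\subsubsection{}
Up to a finite set, the ring class characters of $p$-power conductor form a finite union of sets $\fX$. We use two known results for each such $\tau$.

The first is a consequence of the main theorem of Kobayashi--Ota \cite{KO}, explained in \cite[\S6.2.1]{BN}. Under (\textbf{H}), the Selmer complex of $V\otimes\kappa$ with the relaxed condition at $\p$ and the strict condition at $\p^c$ has $\Lambda$-torsion cohomology. Applying this to $\tau^{-1}$ and conjugating, we may also exchange $\p$ and $\p^c$. Almost all specialisations of both complexes are then acyclic, which gives (\textbf{Tor}).

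The second is that the BDP $p$-adic $L$-function of $f$ on the branch $\tau$ is a non-zero Iwasawa function, whose value at $\chi\in\fX$ is a multiple of the Bloch--Kato logarithm of the Heegner class \cite{Hsi,CH,JLZ}. Hence $z_{f,\chi}$ and $z_{f,\chi^{-1}}$ are non-zero for almost all $\chi$.

Since $f$ is non-ordinary, each root satisfies $0<\ord_p(\alpha)<k+1$, so (\textbf{Slope}) holds. Part (i) now follows from Theorem~\ref{thmA}.

\subsubsection{}
In the notation of \cite[\S6.2.2]{BN}, the universal Gross--Zagier formula for the Coleman family $\mathbf f$ through $f_\alpha$ has the shape
$$\pm\big\langle\mathfrak Z_\infty^\tau,\mathfrak Z_\infty^{\tau^{-1}}\big\rangle=\frac{\lambda_{\mathbf g}}{\lambda_{\mathbf f}}\cdot\mathcal R_\ac(\mathbf g)\cdot\frac{\mathfrak L_\p^\tau\,\mathfrak L_\p^{\tau^{-1}}}{\mathfrak L^{\mathbf g}_{\ac,0}}\cdot\mathfrak L^{\mathbf f}_{\ac,1}\,.$$
Here $\mathbf g$ is a CM family, $\mathfrak L_\p^{\tau^{\pm1}}$ are the BDP $p$-adic $L$-functions, and $\mathfrak L^{\mathbf f}_{\ac,1}$ interpolates the central derivatives of $L_p(f_{\alpha/K},\chi,s)$. The central values vanish, because the root number is $-1$.

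Specialise $\mathbf f$ to $f_\alpha$. The function $\mathfrak L^{\mathbf g}_{\ac,0}$ remains non-zero, since it interpolates the same complex central values as the square of a BDP $p$-adic $L$-function. The factor in front of $\mathfrak L^{\mathbf f}_{\ac,1}$ therefore becomes a quotient of Iwasawa functions, and it is finite at almost all $\chi$. The left-hand side specialises at $\chi$ to a non-zero multiple of $h_{\alpha,\chi}(z_{f,\chi},z_{f,\chi^{-1}})$. By (i), the central derivative is non-zero for almost all $\chi\in\fX$. This proves (ii). \qed

\end{document}
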